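\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newtheorem*{theorem*}{Theorem}
\newcommand{\ba}{\mathit{BA}}
\newcommand{\bp}{\mathit{BP}}

\title{A Short Proof That the Banks Set and\\ the Bipartisan Set May Be Disjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Banks set and the bipartisan set are two standard ways of choosing from a tournament. Brandt and Grundbacher showed that they can partition a tournament of order $36$. We give a short proof of this theorem by building the tournament from nine alternatives and three slightly weakened copies of each. The proof needs no automorphisms and no case analysis.
\end{abstract}

\section{Introduction}

A tournament solution selects winners from the outcomes of all pairwise comparisons between finitely many alternatives, such as the outcomes of majority votes \citep[see][]{Lasl97,BBH16}. The Banks set arises from sophisticated voting on agendas, and the bipartisan set from equilibrium play between two competing parties.

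A basic question about two tournament solutions is whether they always have a winner in common. The Banks set need not share a winner with the Copeland set \citep{Moul86} or with the Slater set \citep{LaLa91}. \citet{LLL95} left the question open for the Banks set and the bipartisan set, and \citet{BDS15} showed that these two sets intersect in all tournaments with at most $10$ alternatives. \citet{BrGr23} settled the question with a tournament of order $36$ in which every alternative belongs to exactly one of the two sets. They specify the tournament by six rules and exhibit four automorphisms, whose verification is omitted. They then use the orbits of the resulting group to reduce the problem to one alternative, and analyze the transitive sets below this alternative with the help of a figure.

In this note, we prove the same theorem directly. The tournament is that of \citeauthor{BrGr23} up to relabeling, and the computation of its bipartisan set is theirs as well. What is new is the observation that each of the $27$ alternatives outside the bipartisan set is a clone of an alternative inside it, except for four reversed edges to other groups of clones. This reduces the definition to three rules and makes the Banks set easy to read off. The device of excluding an alternative from the Banks set by three rivals, one for each part of a cycle that it dominates, goes back at least to \citet{Moul86} and is also used by \citeauthor{BrGr23}.

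\section{Preliminaries}

A \emph{tournament} $T=(A,{\succ})$ consists of a finite set $A$ of alternatives and an asymmetric relation $\succ$ that compares any two distinct alternatives. Its \emph{order} is $|A|$. We read $x\succ y$ as ``$x$ \emph{dominates} $y$.'' If a set appears on either side of $\succ$, the relation is meant to hold for all of its elements.

A nonempty set $B\subseteq A$ is \emph{transitive} if $\succ$ orders it linearly or, equivalently, if it contains no $3$-cycle. Its \emph{top} is the element that dominates all others. The \emph{Banks set} $\ba(T)$ consists of the tops of those transitive sets $B$ for which no $y\in A$ satisfies $y\succ B$ \citep{Bank85}.

By a theorem of \citet{LLL93} and \citet{FiRy95}, there is exactly one probability distribution $p_T$ on $A$ with
\[
\sum_{x\colon x\succ y} p_T(x)\;\ge \sum_{x\colon y\succ x} p_T(x)\qquad\text{for all } y\in A.
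\]
The \emph{bipartisan set} $\bp(T)$ is the support of $p_T$.

\section{The Result}

We first explain the idea, on which the proof does not formally rely. The easiest way to remove an alternative $x$ from the Banks set is to add a copy that dominates $x$ and otherwise behaves like $x$. Such a copy, however, also removes $x$ from the bipartisan set. We therefore pick a $3$-cycle dominated by $x$ and add three copies of $x$, each of which loses to a different member of the cycle. Each copy is now too weak to disturb the equilibrium. Together they still exclude $x$ from the Banks set, because no transitive set contains the whole cycle. To do this for all $x$ at once, we only need to keep the reversed edges out of the cycles. Three $3$-cycles that dominate one another cyclically leave enough room.

\begin{theorem*}[\citealp{BrGr23}]
There is a tournament $T=(A,{\succ})$ of order $36$ such that $A$ is the disjoint union of $\ba(T)$ and $\bp(T)$.
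\end{theorem*}

\begin{proof}
All indices range over the integers modulo $3$. Let $A$ consist of nine disjoint \emph{cells}
\[
C_{i,j}=\{x_{i,j},\;x_{i,j}^0,\;x_{i,j}^1,\;x_{i,j}^2\}.
\]
We call $x_{i,j}$ an \emph{original} and the alternatives $x_{i,j}^k$ its \emph{copies}. The cells with first index $i$ form \emph{row} $i$. The following rules, for all $i,j,k$, compare each pair of alternatives exactly once (see Figure~\ref{fig:cell}).
\begin{enumerate}
\item[(R1)] Within a cell, the copies dominate the original. The edges among the copies are arbitrary.
\item[(R2)] Within a row, $C_{i,j}\succ C_{i,j+1}$.
\item[(R3)] Between rows, $C_{i,j}\succ C_{i+1,k}$, with the exception that $C_{i+1,k}\succ x_{i,j}^k$.
\end{enumerate}
Let $D(y)$ denote the set of originals dominated by $y$. The rules give
\begin{equation}\label{eq:D}
\begin{aligned}
D(x_{i,j})&=\{x_{i,j+1},\;x_{i+1,0},\;x_{i+1,1},\;x_{i+1,2}\},\\
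D(x_{i,j}^k)&=\{x_{i,j},\;x_{i,j+1},\;x_{i+1,k+1},\;x_{i+1,k+2}\}.
\end{aligned}
\end{equation}

\emph{The originals form the bipartisan set.}
By \eqref{eq:D}, every alternative dominates exactly four of the nine originals and is therefore dominated by at least four. Hence, $p_T$ is the uniform distribution on the originals.

\emph{No original is in the Banks set.}
Let $B$ be a transitive set with top $x=x_{i,j}$. By (R2), the three cells of row $i+1$ dominate one another cyclically, so $B$ misses one of them, say $C_{i+1,k}$. Consider the copy $y=x_{i,j}^k$. By (R1), $y\succ x$, and $B$ contains no copy of $x$. Thus, $B\setminus\{x\}$ lies outside $C_{i,j}\cup C_{i+1,k}$. Outside these two cells, (R2) and (R3) let $x$ and $y$ dominate the same alternatives. Hence, $y\succ B$.

\emph{Every copy is in the Banks set.}
Let $y$ be a copy. By (R2) and (R3), $D(y)$ is linearly ordered as listed in \eqref{eq:D}, so $B=\{y\}\cup D(y)$ is transitive with top $y$. Suppose that $z\succ B$. Then $D(z)=D(y)$, since both sets have four elements. But the sets in \eqref{eq:D} are pairwise distinct: the way a set is split between two rows shows whether it belongs to an original or a copy, and the indices can then be read off. So $z=y\in B$, a contradiction.
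\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=Latex,
  alt/.style={circle,draw,fill=white,inner sep=1pt,minimum size=9mm,font=\small},
  cell/.style={draw,rounded corners,fill=black!10,minimum width=15mm,minimum height=8mm,font=\small}]
\draw[rounded corners,fill=black!10] (-0.7,-2.1) rectangle (2.7,2.1);
\node[alt] (x) at (0,0) {$x_{i,j}$};
\foreach \k/\h in {0/1.4,1/0,2/-1.4}{
  \node[alt] (y\k) at (2,\h) {$x_{i,j}^{\k}$};
  \node[cell] (c\k) at (5.5,\h) {$C_{i+1,\k}$};
  \draw[->] (y\k) -- (x);
  \draw[->,very thick] (c\k) -- (y\k);
}
\draw[->] (c0) -- (c1);
\draw[->] (c1) -- (c2);
\draw[->] (c2.east) to[bend right=50] (c0.east);
\end{tikzpicture}
\caption{The cell $C_{i,j}$ (left) and the next row (right). The bold arrows are the exceptions in (R3). All other edges between the two sides point from left to right.}
\label{fig:cell}
\end{figure}

The tournament of \citet{BrGr23} is obtained by choosing $x_{i,j}^k\succ x_{i,j}^{k+1}$ in (R1). In their notation, $v^0_{i,j}=x_{i,j}$ and $v^i_{j,k}=x_{i+1,j+1}^k$ for $i,j,k\in\{1,2,3\}$. They remark that the orientation of these edges is irrelevant, although their automorphisms depend on it. The proof above covers all orientations at once.

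The same argument shows that, for every $\varepsilon>0$, there is a tournament in which each member of the Banks set dominates less than an $\varepsilon$ fraction of the bipartisan set. Call a tournament \emph{regular} if all alternatives dominate equally many others. Arrange the rows as a regular tournament of order $r$. Arrange the cells of each row as the regular tournament of order $3^d$ that arises from a single alternative by substituting $3$-cycles for all alternatives $d$ times. By induction, its transitive sets have at most $2^d$ elements. Give each original one copy for every way of selecting a transitive, possibly empty, set of cells in each row dominated by its own. This copy dominates its original and otherwise differs from it only by losing to the unselected cells of those rows. A transitive set of alternatives meets a transitive set of cells in each row, so if its top is an original, it is dominated by the copy that selects these cells. Hence, the Banks set contains only copies. Each copy dominates at most $3^d+r2^d$ of the $r3^d$ originals, a fraction below $\min\{\varepsilon,1/2\}$ for large $r$ and $d$. Since the originals induce a regular tournament, $p_T$ is then uniform on them, and the claim follows.

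The smallest order of a tournament in which the Banks set and the bipartisan set are disjoint lies between $11$ and $36$. To our knowledge, its exact value remains open.

\end{document}
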